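\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Limits of incoherent stabilization of soliton stripes\\
in anisotropic nonlocal self-focusing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the transverse instability of partially incoherent
stripe solitons in the anisotropic nonlocal model of a photorefractive
crystal. We derive the exact long-wave dispersion relation for arbitrary
tilt and saturation, and show that the incoherence which stops a stripe from
breaking up can make it bend instead. At low intensity no Gaussian spectrum
gives stability, and for tilts above $13.45^\circ$ no bell-shaped spectrum
with a finite third moment does. In the Kerr-type limit we prove that nearly
flat-top spectra stabilize a stripe perpendicular to the bias field against
all wavenumbers, above a sharp threshold. This stabilization requires the
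anisotropy.
\end{abstract}

\maketitle

A soliton that is uniform along one transverse direction is usually
destroyed by modulations along that direction~\cite{zr,review}. Partial
incoherence of light is a well-known remedy. Anastassiou
{\em et al.}~\cite{anast} concluded that a Kerr stripe becomes stable once
the width of its Gaussian angular spectrum exceeds a threshold, and Torres
{\em et al.}~\cite{torres} supported this by computing growth rates. Anderson
{\em et al.}~\cite{anderson} showed that a Lorentzian spectrum simply damps
the coherent instability, and treated spectra of finite rms width for weak
incoherence.

These theories concern isotropic media, whereas the experiments use
photorefractive crystals, whose response is anisotropic and
nonlocal~\cite{za}. Coherent stripes in such crystals were analyzed in
Refs.~\cite{mamaev,infeld}, and instability is known rigorously in the
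related Davey--Stewartson system~\cite{gsw}; a mathematical treatment of the
saturable model was posed as an open problem in Ref.~\cite{bs}. Motzek
{\em et al.}~\cite{motzek} found, by simulation and experiment, that the
breakup depends strongly on the orientation of the stripe. They also reported
that incoherence weakens the effects of anisotropy and, beyond a threshold,
removes the instability of a stripe perpendicular to the field.

This Letter does two things. First, we solve the long-wave stability problem
in the model of Ref.~\cite{motzek} for every tilt and saturation. The known
threshold turns out to govern only the symmetric (neck) mode. Incoherence
destabilizes the antisymmetric (snake) mode, so there is no threshold beyond
which the stripe stays stable. Second, we show that complete stabilization is
nevertheless possible, and we give, to our knowledge, the first proof of it
for a Kerr-type stripe whose spectrum has finite rms width.

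%%%%%%%%%%%%%%%% model %%%%%%%%%%%%%%%%

Let $x$ run across the stripe and $y$ along it. The bias field points along
$\mathbf n=(c,s)=(\cos\alpha,\sin\alpha)$, with $0\le\alpha<\pi/2$, and we put
$\tau=\tan\alpha$. Thus $\alpha=0$ is the stripe perpendicular to the field;
no soliton exists at $\alpha=\pi/2$. In the coherent density
description~\cite{cd}, with the self-focusing sign of the coupling,
\begin{equation}
i\partial_zE_p+\tfrac12\nabla^2E_p+(\mathbf n\cdot\nabla\varphi)E_p=0,
\qquad
\nabla\cdot[(1+I)\nabla\varphi]=\mathbf n\cdot\nabla I,
\label{model}
\end{equation}
where $I=\int|E_p|^2G(p)\,dp$ and $\nabla\varphi\to0$ as $|x|\to\infty$.

Throughout, the normalized spectrum $G$ is {\em bell-shaped} (even and
nonincreasing in $|p|$) and has a finite third absolute moment. It is then an
average of flat tops $(2q)^{-1}\mathbf 1_{|p|<q}$ with respect to a
probability measure $dM(q)$. Coherent light is the case $q=0$. With
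$\hat G(t)=\int G e^{ipt}dp$, define
\begin{equation}
\sigma^2=\int p^2G\,dp=\frac13\int q^2dM,\qquad
Z(\nu)=\int_0^\infty t\,\hat G(t)e^{-\nu t}dt=\int\frac{dM}{\nu^2+q^2},
\end{equation}
and $Z_0=Z(0+)$. The Cauchy--Schwarz inequality gives
\begin{equation}
3\sigma^2Z_0\ge1\qquad(\sigma>0),
\label{cs}
\end{equation}
with equality only for a single flat top. A Gaussian has $Z_0=1/\sigma^2$.

The stripe is $E_p=u(x)e^{ipy+i(\beta-p^2/2)z}$ with $0<\beta<c^2$. From now
on $I=u^2$, $w=1+I$ and $V=c^2I/w$. The profile $u$ is the even, positive,
exponentially decaying solution of $Hu=0$, where
$H=-\frac12\partial_x^2+\beta-V$. Hence $H\ge0$, and $0$ is a simple isolated
eigenvalue. We write $\Pi$ for the projector onto $u$,
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm,
and a subscript $\beta$ for $\partial/\partial\beta$. Let
\[
P=\int I\,dx,\qquad Q=\int W(I)\,dx,\qquad
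\frac{dW}{dI}=\ln w+\frac I{w^2},\qquad W(0)=0 .
\]
The first integral is $u'^2=2I[\beta-\Phi(I)]$, where
$\Phi=c^2(1-I^{-1}\ln w)$ is increasing and concave. It gives
\begin{equation}
\int Y(I)\,dx=\sqrt{\frac\beta2}\int_0^1
\left[\frac{Y(I)}I\frac{dI}{d\Phi}\right]_{\Phi=\beta t}
\frac{dt}{\sqrt{1-t}} .
\label{quad}
\end{equation}
For $Y=I$, and for the convex function $Y=W$, the bracket is positive and
increasing. Therefore $P_\beta>0$ and $Q_\beta>0$.

%%%%%%%%%%%%%%%% linearization %%%%%%%%%%%%%%%%

We replace $u$ in $E_p$ by
$u+A_p^+e^{\lambda z+iky}+(A_p^-e^{\lambda z+iky})^*$, with $k>0$ and
$\mathrm{Re}\,\lambda>0$. Let $\rho$, $\psi$ and $v$ be the amplitudes of the
perturbations of $I$, $\varphi$ and $V$, and put $f=uv$. Then
$[H+k^2/2\pm(pk-i\lambda)]A_p^\pm=f$. Summing over $p$ gives $\rho=ug$, where
$g=F(H)f$ and
\begin{equation}
F(\varepsilon)=2\int_0^\infty e^{-\lambda t}\hat G(kt)\sin(at)\,dt
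=\int\frac{dM}{2qk}\int_{(a-qk)^2}^{(a+qk)^2}\frac{d\zeta}{\zeta+\lambda^2},
\qquad a=\varepsilon+\frac{k^2}2 .
\label{F}
\end{equation}
With $kj=w\psi'-c\rho/w$, the potential equation becomes
\begin{equation}
\psi'=\frac{kj}w+\frac{c\rho}{w^2},\qquad j'=kw\psi+is\rho,\qquad
v=\frac{c^2\rho}{w^2}+k\Big(\frac{cj}w+is\psi\Big).
\label{pot}
\end{equation}
Its unique decaying solution defines a bounded operator $B_k$ by $f=B_kg$. We
call the stripe {\em unstable} if
\begin{equation}
f=B_kF(H)f
\label{eig}
\end{equation}
has a nonzero solution in $L^2$ for some such $k$ and $\lambda$, and
{\em stable} otherwise. (At $k=0$ there is no instability, since
$P_\beta>0$~\cite{vk}.) The operator $B_kF(H)$ is compact, analytic in
$\lambda$, and small for large $\lambda$. By the operator Rouch\'e
theorem~\cite{gs}, unstable eigenvalues $\lambda$ are therefore isolated and
survive locally uniform small perturbations of this operator.

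%%%%%%%%%%%%%%%% long waves %%%%%%%%%%%%%%%%

Our first result is expressed through three constants of the stripe:
\begin{gather}
N=\frac P{P_\beta}>0,\qquad C=s^2(N+2\beta)\frac{Q_\beta}P\ge0,\nonumber\\
T=\frac1P\left[\int\Big(u'^2+c^2I\ln w-\frac{s^2I^2}w\Big)dx
+s^2(Q+2\beta Q_\beta)\right].
\label{NTC}
\end{gather}

{\em (A) A number $\nu$ with $\mathrm{Re}\,\nu>0$ is a limit of $\lambda/k$ for
unstable modes as $k\to0$ if and only if
\begin{equation}
[1-NZ(\nu)]\,(\nu^2-\sigma^2+T)=C .
\label{disp}
\end{equation}
All such roots are real. There are none if and only if
\begin{equation}
NZ_0\le1,\qquad \sigma^2\le T,\qquad (1-NZ_0)(T-\sigma^2)\ge C .
\label{cond}
\end{equation}
These three conditions are thus necessary for stability.}

The proof is a long-wave expansion of the type introduced in Ref.~\cite{zr}.
We first expand $B_k$. Put $K_e=\frac12e^{-k|x|}$ and
$K_o=K_e\,\mathrm{sgn}\,x$. Equations~(\ref{pot}) are equivalent to
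\[
\psi=K_o*r_1-K_e*r_2,\qquad j=K_o*r_2-K_e*r_1,
\]
with $r_1=c\rho/w^2-kIj/w$ and $r_2=is\rho+kI\psi$. The kernels
$u(x)K_{e,o}(x-x')u(x')$ are Hilbert--Schmidt and analytic near $k=0$.
Iteration therefore gives a norm-convergent series
$B_k=B_0+kB_1+k^2B_2+\dots$, with $B_0=c^2I/w^2$.

For the translation mode $g=2u'$, $\rho=I'$, the solution at $k=0$ is
$\psi=cI/w$, $j=isI$. Moreover, for any $\rho$, integration by parts in
Eqs.~(\ref{pot}) gives
\[
\int I'v\,dx=\int V'\rho\,dx-ikcs\int\frac{dW}{dI}\rho\,dx
-k^2\int\Big(cw\psi\ln w+\frac{isIj}w\Big)dx .
\]
It follows that
\begin{gather}
B_1u'=i\tau Vu,\qquad
2\langle u',B_1h\rangle=-ics\int\frac{dW}{dI}uh\,dx,\nonumber\\
4\langle u',B_2u'\rangle=-\int\Big(c^2I\ln w-\frac{s^2I^2}w\Big)dx .
\label{Bs}
\end{gather}

We next expand $F$ for $\lambda=k\nu$, with $\nu$ in a compact subset of the
right half-plane. Let $\Theta(t)=e^{-\nu t}\hat G(t)$. Then
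$F(0)=(2/k)\int_0^\infty\Theta\sin(kt/2)\,dt\to Z(\nu)$. On the rest of the
spectrum of $H$, three integrations by parts give
\[
F=\frac2a-\frac{2k^2}{a^3}\Big[\nu^2-\sigma^2
+\int_0^\infty\Theta'''(t)\cos(at/k)\,dt\Big].
\]
The last integral tends to zero uniformly, by the Riemann--Lebesgue lemma.
Hence $2F(H)^{-1}(1-\Pi)=H+k^2R$, where
$R\to[\frac12+(\nu^2-\sigma^2)H^{-1}](1-\Pi)$ in norm. Setting
$\Pi f=k\gamma u$ and $L=H-2B_0$, we can write Eq.~(\ref{eig}) as
\begin{equation}
[L+k^2R-2(B_k-B_0)]g+2k\gamma u=0,\qquad
\langle u,g\rangle=kF(0)P\gamma .
\label{red}
\end{equation}

The operator $L$ is Fredholm, with kernel spanned by $u'$. Direct
differentiation gives
\[
Lu_\beta=-u,\qquad L(xu'-2\beta u_\beta)=2Vu,\qquad H(xu)=-u'.
\]
The last identity implies $\langle u',H^{-1}u'\rangle=P/2$. Substitute
$g=2\xi u'+kh$ with $h\perp u'$. The component of the first
equation~(\ref{red}) orthogonal to $u'$ reads
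$Lh=4i\tau\xi Vu-2\gamma u+O(k)$. For small $k$ it determines $h$ uniquely
and analytically in $\nu$, and
\[
uh\to\gamma I_\beta+i\tau\xi(xI'-2\beta I_\beta).
\]
Two scalar equations remain: the second equation~(\ref{red}), divided by
$kP_\beta$, and the $u'$ component of the first, divided by $k^2P$. By
Eqs.~(\ref{Bs}) they converge, locally uniformly in $\nu$, to
\[
(1-NZ)\gamma-i\tau(N+2\beta)\xi=0,\qquad
ics\frac{Q_\beta}P\gamma+(\nu^2-\sigma^2+T)\xi=0 .
\]
The determinant vanishes exactly when Eq.~(\ref{disp}) holds, and Hurwitz's
theorem gives the first claim.

If $\mathrm{Im}\,\nu^2>0$, then $\mathrm{Im}(1-NZ)>0$ while
$\mathrm{Im}[C/(\nu^2-\sigma^2+T)]\le0$. The opposite sign is similar, so the
roots are real. For $\nu>0$ both factors in Eq.~(\ref{disp}) increase
strictly, and their product tends to infinity. Under conditions~(\ref{cond})
the product exceeds $C$. If one of the conditions fails, the product either
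vanishes at some $\nu>0$ or starts below $C$, and a positive root exists. This
proves (A).

%%%%%%%%%%%%%%%% coherent and incoherent stripes %%%%%%%%%%%%%%%%

The two factors in Eq.~(\ref{disp}) describe the neck and snake modes, and a
tilt couples them. For coherent light $Z_0=\infty$, so {\em every coherent
stripe is unstable}, with $(\nu^2-N)(\nu^2+T)=C\nu^2$.

Incoherence lowers $Z_0$ and suppresses the neck mode. However, rays that
follow a bent stripe exert a centrifugal force proportional to $\sigma^2$,
which acts against the tension $T$. This is the mechanism of the firehose
instability in plasmas~\cite{parker}. By (A), {\em every stripe with
$\sigma^2>T$ is unstable}.

This instability does not fade as the incoherence grows. Fix the profile $u$
and the shape of the spectrum, $G(p)=G_1(p/\sigma)/\sigma$, and let
$\sigma\to\infty$ with $K=k\sigma$ fixed. Then $B_k\to B_0$, and $F$ converges
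uniformly to
$F_\infty=2\int_0^\infty e^{-\lambda t}\hat G_1(Kt)\sin(\varepsilon t)\,dt$.
On odd functions, for $\lambda=K\nu$ and small $K$, the expansion above turns
the limit problem into $[L+K^2(\nu^2-1)H^{-1}+o(K^2)]g=0$. The same reduction
gives a root $\nu\to1$. For a small fixed $K$ this eigenvalue persists at all
large $\sigma$, so the maximal growth rate stays above a positive constant.

We now turn to low intensities, the regime of the
experiments~\cite{anast,motzek}. Put $\eta=\sqrt{2\beta}$, and measure $x$ and
$y$ in units of $1/\eta$, $z$ in units of $1/\eta^2$, and $I$ in units of
$\eta^2/c^2$. In these units $u$, $H$ and $B_k$ depend continuously on the
peak intensity down to zero, and so do $N$, $T$ and $C$, by
Eq.~(\ref{quad}). In the {\em Kerr-type limit} of zero peak intensity,
$u=\mathrm{sech}\,x$, $V=u^2$, $P=2$, and, after rescaling $\psi$,
\begin{equation}
\psi''-k^2\psi=\rho'+i\tau k\rho,\qquad v=\psi'+i\tau k\psi .
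\label{kerr}
\end{equation}
The proof of (A) applies with $w$ replaced by $1$ and $\ln w$ by $I$. Using
$\|u'\|^2=2/3$ and $\|V\|^2=4/3$, we find
\begin{equation}
N=1,\qquad T=1+2\tau^2,\qquad C=4\tau^2 .
\label{kerrNTC}
\end{equation}
A coherent stripe thus has $\lambda\simeq k\sqrt{1+2\tau^2}$. For a Gaussian
spectrum, the condition $NZ_0\le1$ reads $\sigma\ge1$. This is the threshold
of Ref.~\cite{anast}, which was derived at the center of the stripe, where a
snake mode has a node.

In this limit we can also control finite $k$. Multiplying the first
equation~(\ref{kerr}) by $\psi^*$ shows that an unstable mode satisfies
\[
\|\psi'\|^2+k^2\|\psi\|^2=\langle f,F(H)f\rangle .
\]
By Eq.~(\ref{F}), $\mathrm{Im}\,F$ has a strict fixed sign when $\lambda^2$ is
not real. So $\lambda$ is real, as in the Penrose theory of single-humped
distributions~\cite{penrose}. For $\lambda>0$ the problem is self-adjoint and
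compact in the norm on the left. Also, $F$ decreases strictly from its static
value $F^0$ at $\lambda=0+$ to zero. The largest eigenvalue therefore passes
through $1$ exactly when it starts above $1$. Hence {\em the stripe is stable
if and only if}
\begin{equation}
\langle uv,F^0(H)uv\rangle\le\|\psi'\|^2+k^2\|\psi\|^2,
\qquad v=\psi'+i\tau k\psi,
\label{static}
\end{equation}
{\em for all $k>0$ and $\psi\in H^1$.}

{\em (B) In the Kerr-type limit, and for each tilt at all sufficiently low
peak intensities in the full model~(\ref{model}), the stripe is unstable
\begin{itemize}
\item for a Gaussian spectrum of any width;
\item for every spectrum in our class, if
$\alpha>\alpha_c=\arctan[(\sqrt2-1)/\sqrt3]\approx13.45^\circ$.
\end{itemize}}

To prove this, suppose that $Z_0\ge\theta/\sigma^2$. Conditions~(\ref{cond})
give $(1-\theta N/\sigma^2)(T-\sigma^2)\ge C$, with both factors
nonnegative. Maximizing over $\sigma$, we obtain
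\[
T\ge(\sqrt{\theta N}+\sqrt C)^2 .
\]
By Eq.~(\ref{cs}) we may always take $\theta=1/3$. With the
values~(\ref{kerrNTC}), the inequality then reads $(\sqrt3\,\tau+1)^2\le2$,
which fails for $\alpha>\alpha_c$. For a Gaussian $\theta=1$, and it reads
$1+2\tau^2\ge(1+2\tau)^2$, which fails for all $\tau>0$. These strict failures
persist at low intensity.

For a Gaussian at $\tau=0$, conditions~(\ref{cond}) require
$N\le\sigma^2\le T$, and this interval shrinks to the point $\sigma=1$. Since
unstable eigenvalues persist, it suffices to find one at $\sigma=1$ in the
Kerr-type limit. We test Eq.~(\ref{static}) with $\psi=V$, for which
$uv=Hu'$. For $\varepsilon\ge1/2$, integration by parts gives
$F^0=2/a+2k^2/a^3+6k^4/a^5+O(k^6/a^7)$, so that
\[
\varepsilon^2F^0=2\varepsilon+k^2\Big(\frac2\varepsilon-1\Big)
+\frac{k^4}\varepsilon\Big(\frac12-\frac3\varepsilon
+\frac6{\varepsilon^2}\Big)+O(k^6).
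\]
Averaged over $u'$, the first two terms give exactly $\|V'\|^2+k^2\|V\|^2$.
The third is positive for every $\varepsilon$. So Eq.~(\ref{static}) fails for
small $k$, which proves (B).

In an isotropic Kerr medium, $v=\rho$ and $B_k=B_0$. The same calculation
gives $N=1$, $T=1/3$ and $C=0$. Equations~(\ref{cs}) and (\ref{cond}) then
leave only the flat top $q=1$. For that spectrum $F^0(0)$ diverges at $k=2$,
as in the Peierls instability~\cite{peierls}. This violates the analogue of
Eq.~(\ref{static}), whose right side is $\|v\|^2$. Thus {\em no spectrum in our
class stabilizes an isotropic Kerr stripe}. The Lorentzian of
Ref.~\cite{anderson} has an infinite second moment and lies outside this
class.

%%%%%%%%%%%%%%%% complete stabilization %%%%%%%%%%%%%%%%

At $\alpha=0$ the anisotropic response triples the tension and leaves $N$
unchanged. This makes room for true stability.

{\em (C) In the Kerr-type limit, let $G$ be constant for $|p|\le0.9$, vanish
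for $p^2\ge1.05$, and be Lipschitz with $|G'|\le100\,G(0)$. The stripe with
$\alpha=0$ is stable if and only if $Z_0\le1$. If $Z_0<1$, it remains stable
for all sufficiently small tilts.}

For example, a trapezoidal spectrum with corners at $q_1<q_2$ has
$Z_0=2\ln(q_2/q_1)/(q_2^2-q_1^2)$. The choice $q_1=1$, $q_2=1.02$ is stable,
and $q_1=0.98$, $q_2=1$ is not.

Necessity follows from (A). For sufficiency we verify Eq.~(\ref{static}) by
comparing $F^0(H)$ with $A=Z_0\Pi+2H^{-1}(1-\Pi)$. We first claim that
\begin{equation}
\langle uv,A\,uv\rangle\le\|v\|^2\qquad\text{if } Z_0\le1 .
\label{base}
\end{equation}
It is enough to take $Z_0=1$. The claim is then equivalent to $A^{-1}\ge u^2$,
that is, to $L+2\Pi\ge0$, and we use a standard argument~\cite{weinstein}.
Here $L=\frac12(-\partial_x^2+1-6\,\mathrm{sech}^2x)$ has one negative
eigenvalue, and $\langle u,u_\beta\rangle=1$. Write $g=\theta u_\beta+g_1$
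with $g_1\perp u$. Then
\[
\langle g,Lg\rangle=-|\theta|^2+\langle g_1,Lg_1\rangle,\qquad
2\langle g,\Pi g\rangle=|\theta|^2 .
\]
We have $\langle g_1,Lg_1\rangle\ge0$, since otherwise $L$ would be negative
on a plane. This proves Eq.~(\ref{base}). If $Z_0<1$, equality forces
$g=Auv\perp u$ and $Lg=0$, so that $v\propto V'$.

The rest of the spectrum of $H$ is $\varepsilon=b/2$, where $b=1+\kappa^2$. Its
eigenfunctions $\chi_\kappa=b^{-1/2}(i\kappa-\tanh x)e^{i\kappa x}$ are
complete with the measure $d\kappa/2\pi$. Substituting $t=\tanh x$ gives
$\|V'\|^2=16/15$ and
\[
n(\kappa)\equiv\|(u\chi_\kappa)'\|^2
=\frac1b\int_{-1}^1(4t^4-4t^2+b^2)\,dt=2b-\frac{16}{15b}.
\]
We use two bounds: $n\le\frac{15}{16}b^3$, and
$n\le n_1\equiv(14+46\kappa^2)/15$. For $v=\psi'$ we move the derivative onto
$V$ and $u\chi_\kappa$ and apply the Cauchy--Schwarz inequality:
\begin{gather}
\langle uv,[F^0(H)-A]uv\rangle\le(S_0+S_1)\|\psi\|^2,\label{excess}\\
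S_0=\frac8{15}[F^0(0)-Z_0]_+,\qquad
S_1=\frac1\pi\int_0^\infty\Big(F^0-\frac4b\Big)_+n\,d\kappa .\nonumber
\end{gather}
It remains to show that $S_0+S_1\le0.99k^2$ for all $k$.

Since $S_1$ is convex in $G$, it suffices to bound it for a single flat top.
In that case
\[
F^0=\frac1{qk}\ln\left|\frac{b+k^2+2qk}{b+k^2-2qk}\right|
=\frac4{b+k^2}\,\frac{\mathrm{artanh}\,r}r,\qquad r=\frac{2qk}{b+k^2},
\]
where the second form holds for $r<1$. It increases with $q$ for $q\le1$, so
we may assume $1\le q^2\le1.05$. Comparison of Taylor coefficients gives
$r^{-1}\mathrm{artanh}\,r\le(1-r^2)^{-1/3}$. Put
$d=\frac65-3\kappa^2\ge4q^2-3b$. Then, whenever $Y<1$,
\[
F^0\le\frac4b(1-Y)^{-1/3},\qquad b^3Y=k^2(b+k^2)d-k^6 .
\]
In particular, only $\kappa\le\kappa_0=\sqrt{2/5}$ contributes to $S_1$.

For $k\le3/4$ we have $b^3Y\le\frac65k^2(1+k^2)-k^6\le0.877$. By convexity,
$(1-Y)^{-1/3}-1\le1.16\,Y_+$. Also $b^3Y\le k^2(bd+d^2/4)$. The first bound on
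$n$ now gives
\[
S_1\le\frac{4.35k^2}\pi\int_0^{\kappa_0}\Big(d+\frac{d^2}4\Big)d\kappa
=\frac{4.35\times0.992\,\kappa_0}\pi\,k^2<0.87k^2 .
\]

For $k\ge3/4$, put $\zeta=b+k^2-2qk$. Then $|\zeta|\ge|\kappa^2-\mu^2|$, where
$\mu^2=(2qk-1-k^2)_+\le1/20$. The function $t^{-1}\ln(1+t/|\zeta|)$ decreases
in $t$, and $4qk\ge3$. So, for $\kappa\le\kappa_0$,
\[
F^0\le\frac43\ln\Big(1+\frac3{|\zeta|}\Big)
\le\frac43\ln\frac{3.5}{|\kappa^2-\mu^2|}.
\]
The last expression exceeds $4/b$ on this whole interval. For $\kappa^2<1/20$
it exceeds $4$. For larger $\kappa$, the function
$\frac43\ln(3.5/\kappa^2)-4/b$ decreases and is still positive at $\kappa_0$.
We may therefore drop the positive part and replace $n$ by $n_1$. We split the
logarithm at $\kappa_0^2$ and use
\[
\int_0^{\kappa_0}\ln\frac{\kappa_0^2}{|\kappa^2-\mu^2|}\,n_1\,d\kappa
\le\int_{\mu-\kappa_0}^{\mu+\kappa_0}\ln\frac{\kappa_0}{|\kappa-\mu|}\,n_1\,d\kappa
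=2\kappa_0\Big[\frac{14}{15}+\frac{46}{15}\Big(\mu^2+\frac{\kappa_0^2}9\Big)\Big]
<1.547 .
\]
The other two integrals are elementary:
\[
\int_0^{\kappa_0}n_1\,d\kappa<0.849,\qquad
\int_0^{\kappa_0}\frac{4n_1}b\,d\kappa
=\frac{184\kappa_0-128\arctan\kappa_0}{15}>2.945 .
\]
Hence $\pi S_1<\frac43(1.547+0.849\ln8.75)-2.945<1.58$. Together, the two
ranges give $S_1\le\min(0.9k^2,\,0.51)$.

We turn to $S_0$. The measure $M$ is supported in $q\ge0.9$, so for $k\le1.7$
\[
F^0(0)-Z_0=\int\frac{k^2}{4q^4}\,\ell\Big(\frac k{2q}\Big)dM,\qquad
\ell(r)=\frac{\mathrm{artanh}\,r-r}{r^3}.
\]
The function $\ell$ increases, with $\ell(5/9)<0.42$ and $\ell(17/18)<1$. Thus
$S_0\le0.086k^2$ for $k\le1$, and $S_0\le0.204k^2$ for $k\le1.7$.

For $k\ge1.7$ we use $dM=2q|G'|dq$ and
$\int_0^\infty|G'|dq=G(0)\le1/1.8$. These give
\[
F^0(0)\le\frac2k\int_0^\infty|G'(q)|\ln\Big(1+\frac{2.05}{|q-k/2|}\Big)dq
\le\frac{2(1+\ln411)}{1.7\times1.8}<4.6 .
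\]
The second inequality holds because the integral is largest when $|G'|$ takes
its maximal value on $|q-k/2|<1/200$. Since $Z_0>0.95$, we get $S_0<2$. In all
three ranges $S_0+S_1\le0.99k^2$. With Eqs.~(\ref{base}) and (\ref{excess}),
this proves stability at $\alpha=0$.

Finally, let $Z_0<1$ and $0<\tau\le1$. We have
$\|v\|^2\le2(\|\psi'\|^2+k^2\|\psi\|^2)$, and $\sup F^0\to0$ as $k\to\infty$.
So Eq.~(\ref{static}) holds for all $k$ above some $k_0$ independent of
$\tau$. For $k\le k_0$, write $v=\theta V'+v_\perp$ with $v_\perp\perp V'$. The
operator $uAu$ is compact, so the equality case of Eq.~(\ref{base}) gives
$\|v\|^2-\langle uv,Auv\rangle\ge c_1\|v_\perp\|^2$ with $c_1>0$. Integration
by parts gives $|\theta|\le\mathrm{const}\,\|\psi\|$ and
$\langle V',\psi\rangle=-\langle V,v_\perp\rangle+i\tau k\langle V,\psi\rangle$.
Therefore
\[
|\langle v,\psi\rangle|\le c_2\|\psi\|\,(\|v_\perp\|+\tau k\|\psi\|).
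\]
Moreover $\|\psi'\|^2\ge\|v\|^2-2\tau k|\langle v,\psi\rangle|$. The bound
(\ref{excess}) acquires at most a factor $(1+2\tau k)^2$, because
$\|V\|\le2\|V'\|$ and $\|u\chi_\kappa\|^2\le2\le4n$. The right side of
Eq.~(\ref{static}) thus exceeds the left side by at least
\[
c_1\|v_\perp\|^2-2c_2\tau\|v_\perp\|\,k\|\psi\|
+\big[1-0.99(1+2\tau k_0)^2-2c_2\tau^2\big]k^2\|\psi\|^2 .
\]
This is nonnegative for small $\tau$, which completes the proof of (C).

%%%%%%%%%%%%%%%% comparison and conclusion %%%%%%%%%%%%%%%%

These results concern linear stability over unlimited distances. They do not
conflict with the absence of visible breakup over the finite lengths studied
in Refs.~\cite{anast,motzek}, but they exclude complete suppression by a
Gaussian spectrum as its explanation. Statement (C) is proved only in the
Kerr-type limit, and for a given spectrum it covers a range of a few percent in
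intensity. The largest tilt that can be stabilized in that limit is positive
and at most $\alpha_c$; we have not determined it. Nor have we decided whether
saturated stripes that satisfy conditions~(\ref{cond}) are stable at finite
$k$.

To summarize, we have obtained the exact long-wave stability conditions for
photorefractive stripes of any tilt, saturation and degree of coherence.
Incoherence can stabilize a stripe only within a bounded window, between the
neck and snake instabilities. In the Kerr-type limit this window is empty for
Gaussian spectra and for tilts above $13.45^\circ$, and it is empty in
isotropic Kerr media. It opens for nearly flat-top spectra on stripes almost
perpendicular to the field, where the anisotropy supplies the necessary
tension.

\end{document}
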